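# DYNAMICAL LARGE DEVIATIONS FOR THE EXCLUSION PROCESS WITH ABSORBING BOUNDARIES AND THE SURVIVAL OF A TARGET

Claude

*Autonomous unpublished manuscript*

We study the weakly asymmetric exclusion process in a bounded Lipschitz domain of $\mathbb R^d$, in contact with reservoirs whose density may take the values $0$ and $1$. We prove the joint large deviations principle for the density and the current, with matching bounds. From it we obtain the statistics of the number of particles absorbed by a macroscopic target in the symmetric exclusion process on $\mathbb Z^d$, including the long time formulas predicted by Meerson, Vilenkin and Krapivsky and by Meerson.

**1. Introduction.** A basic question on diffusion-controlled reactions is the following. An absorbing body, the *target*, is immersed in a gas of diffusing particles of density $\alpha$. What is the probability that no particle reaches it before time $T$? For independent particles the answer is given by the mean volume of a Wiener sausage. For interacting particles it depends on a collective fluctuation of the whole gas.

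Meerson, Vilenkin and Krapivsky [21] studied this question for the symmetric exclusion process and a spherical target, using macroscopic fluctuation theory [5]. They predicted that, in dimension $d\ge3$, the survival probability decays exponentially in $T$, at a rate equal to the capacity of the target times $\arcsin^2\sqrt\alpha$. In $d=2$ they found a logarithmic correction. Assuming the additivity principle [7], Meerson [20] extended the computation to the full statistics of the number of absorbed particles. The formulas are related to those found in [1, 11] for the current between two reservoirs. The rigorous results that we know concern microscopic sets; see [2] for hitting times and [10] for occupation times in $d=2$.

These computations start from a dynamical large deviations principle in the presence of an absorbing boundary. Since [17], such principles have been proved for many boundary driven exclusion processes: the symmetric process [3], the weakly asymmetric one [6], gradient models in any dimension [13], and more recently models with weak contacts or several species [9, 22]. As far as we know, all these results require the reservoir densities to lie strictly between $0$ and $1$, which excludes absorption.

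The restriction is essential to the existing proofs. The superexponential estimates rely on a product reference measure whose entropy production is of the order of the volume. In the lower bound, paths are approximated by regular ones by means of the energy
$$\iint \frac{|\nabla\rho|^2}{\rho(1-\rho)},$$
and in [6, 13] the rate function is declared infinite when this energy is. If mass flows into a reservoir of density zero, the profile vanishes linearly at the boundary and the energy diverges. This already happens for the typical path.

In this paper we prove the large deviations principle for arbitrary reservoir densities in $[0,1]$, in every dimension and in every bounded Lipschitz domain. For the upper bound we consider all perturbations of the dynamics whose entropy is of the order of the volume, as in [12, 19]. Duhamel's formula then gives the boundary condition and the replacement lemma, without any reference measure.

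For the lower bound we approximate the control which produces a path, as Fehrman and Gess do for the zero-range process [14, 15]. Their uniqueness theory rests on a finite entropy dissipation, which is not available here. We use instead an $L^1$ stability estimate in the spirit of [23, 25], which only requires the square root of the mobility to be Hölder continuous of order $1/2$. In particular, the mobility need not be comparable to a concave function, as is assumed in [6].

We then solve the target problem for a gas initially in equilibrium. The generating function of the number of absorbed particles is given by a variational formula at each finite time. Its long time behavior is the one predicted in [20, 21], for targets of any Lipschitz shape. We do not treat the event of exactly zero absorption for deterministic initial configurations, which is also discussed in [21].

## 2. Notation and results.

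*The boundary driven process.* Fix $d\ge1$, $T>0$ and a bounded open set $\Omega\subset\mathbb R^d$ with Lipschitz boundary, and let $\Omega_T=(0,T)\times\Omega$. We use three consequences of the regularity of $\Omega$: the boundary is Lebesgue negligible, a uniform exterior cone condition holds, and $H^1_0(\Omega)$ consists of the functions in $H^1(\mathbb R^d)$ which vanish a.e. outside $\Omega$.

Fix also a Lipschitz function $\theta:\mathbb R^d\to[0,1]$, the density of the reservoirs, and a continuous field $E:[0,T]\times\mathbb R^d\to\mathbb R^d$.

Let $\Omega_N=\{x\in\mathbb Z^d:x/N\in\Omega\}$. A configuration $\eta\in\{0,1\}^{\Omega_N}$ is always extended to $\mathbb Z^d$ by
$$\eta(x)=\theta(x/N),\qquad x\notin\Omega_N .$$
A *bond* is an ordered pair $b=(x,y)$ of nearest neighbors, at least one of which belongs to $\Omega_N$. For a vector field $F$, set
$$F_b(t)=F\Big(t,\frac{x+y}{2N}\Big)\cdot(y-x).$$
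A jump across $b$ sets $\eta(x)=0$ if $x\in\Omega_N$, and $\eta(y)=1$ if $y\in\Omega_N$. It occurs at rate $N^2q_b(t)c_b(\eta)$, where
$$c_b(\eta)=\eta(x)[1-\eta(y)],\qquad q_b(t)=e^{E_b(t)/(2N)} .$$
The boundary is thus absorbing where $\theta=0$. Let $W_b(t)$ be the number of jumps across $b$ up to time $t$. We denote by $\mathbb P_N$ the law of the processes $W_b$ on $[0,T]$ when the initial configuration is a given $\eta^N$.

*The dynamical large deviations principle.* Let $\mathcal M=\{\rho\in L^\infty(\Omega):0\le\rho\le1\}$, a compact metrizable space for the weak* topology. The empirical density is $\pi^N_t(u)=\eta_t(\lfloor Nu\rfloor)$, $u\in\Omega$. The empirical current, as in [4], is the distribution
$$J^N(F)=\frac1{N^{d+1}}\sum_b\int_0^TF_b(t)\,dW_b(t).$$
We regard $(\pi^N,J^N)$ as an element of the Polish space
$$\mathcal X=D([0,T],\mathcal M)\times H^{-d-3}(\mathbb R^{d+1};\mathbb R^d).$$

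Fix $\gamma\in\mathcal M$. We call $(\rho,j)\in\mathcal X$ a *path* if:

- $\rho\in C([0,T],\mathcal M)$, $\rho_0=\gamma$ and $\rho-\theta\in L^2(0,T;H^1_0(\Omega))$;
- $j$ is a function in $L^2(\Omega_T;\mathbb R^d)$, extended by zero, and $\partial_t\rho+\operatorname{div}j=0$ in $\Omega_T$.

Let $\chi(a)=a(1-a)$. With the convention $0/0=0$, the rate of a path is
$$I_T(\rho,j|\gamma)=\iint_{\Omega_T}\frac{|j+\nabla\rho-\chi(\rho)E|^2}{4\chi(\rho)} .\tag{2.1}$$
If $(\rho,j)$ is not a path, we set $I_T(\rho,j|\gamma)=\infty$.

THEOREM 2.1. *Assume that $\pi^N_0\to\gamma$ in $\mathcal M$. Then $I_T(\cdot|\gamma)$ has compact level sets and, for every closed set $\mathcal C$ and every open set $\mathcal O$ of $\mathcal X$,*
$$\limsup_{N\to\infty}\frac1{N^d}\log\mathbb P_N[(\pi^N,J^N)\in\mathcal C]\le-\inf_{\mathcal C}I_T(\cdot|\gamma),$$
$$\liminf_{N\to\infty}\frac1{N^d}\log\mathbb P_N[(\pi^N,J^N)\in\mathcal O]\ge-\inf_{\mathcal O}I_T(\cdot|\gamma).$$

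*Absorption by a target.* Let $K\subset\mathbb R^d$ be the closure of a bounded Lipschitz open set containing the origin, and let $K_N=\mathbb Z^d\cap NK$. Consider the symmetric exclusion process on $\mathbb Z^d\setminus K_N$, in which each particle attempts a jump to each neighboring site at rate $N^2$. Particles jumping into $K_N$ are removed. Denote by $\mathbb P^\alpha_N$ the law of this process started from the Bernoulli product measure of density $\alpha\in(0,1]$, and by $A_N$ the number of particles removed up to time $T$.

Let $B_R$ be the open ball of radius $R$ centered at the origin. Fix a smooth function $\phi:\mathbb R^d\to[0,1]$, equal to $1$ near $K$ and supported in some ball $B_{R_0}$. For $R\ge2R_0$, let $I^R_T$ be the functional (2.1) for the data
$$\Omega=B_R\setminus K,\qquad E=0,\qquad\gamma\equiv1,\qquad\theta=0\text{ on }K,\qquad\theta=1\text{ off }B_R .\tag{2.2}$$
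The mass absorbed along a path is
$$\mathcal A(\rho,j)=\iint_{\Omega_T}j\cdot\nabla\phi-\int_\Omega(\rho_T-1)\,\phi .$$
For $\omega>-1$, define
$$\Lambda^R_T(\omega)=\sup_{(\rho,j)}\big\{\log(1+\omega)\,\mathcal A(\rho,j)-I^R_T(\rho,j)\big\}.$$

THEOREM 2.2. *The limit $\Lambda_T=\lim_{R\to\infty}\Lambda_T^R$ exists and is real analytic on $(-1,\infty)$. For all $z\ge0$ such that $\alpha(z-1)>-1$,*
$$\lim_{N\to\infty}\frac1{N^d}\log\mathbb E^\alpha_N\big[z^{A_N}\big]=\Lambda_T(\alpha(z-1)).$$
*In particular, $N^{-d}\log\mathbb P^\alpha_N[A_N=0]$ converges to $\Lambda_T(-\alpha)$ if $\alpha<1$.*

By the Gärtner–Ellis theorem, $N^{-d}A_N$ then satisfies a large deviations principle. Its rate function is the Legendre transform of $s\mapsto\Lambda_T(\alpha(e^s-1))$.

Let $\operatorname{Cap}(K,R)$ be the infimum of $\int|\nabla\varphi|^2$ over smooth $\varphi:\mathbb R^d\to[0,1]$ which vanish on $K$ and equal $1$ off $B_R$. Let $\operatorname{Cap}(K)$ be its limit as $R\to\infty$. Define the analytic function
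$$\mathcal F(\omega)=\begin{cases}\operatorname{arcsinh}^2\sqrt\omega,&\omega\ge0,\\-\arcsin^2\sqrt{-\omega},&-1<\omega<0 .\end{cases}$$

THEOREM 2.3. *For every $\omega>-1$,*
$$\lim_{T\to\infty}\frac1T\Lambda_T(\omega)=\operatorname{Cap}(K)\,\mathcal F(\omega)\quad\text{if }d\ge3,$$
$$\lim_{T\to\infty}\frac{\log T}T\Lambda_T(\omega)=4\pi\,\mathcal F(\omega)\quad\text{if }d=2 .$$

For a ball, the case $\omega=-\alpha$ is the prediction of [21], and the general case in $d\ge3$ is that of [20].

Theorem 2.1 is proved in Section 3, using properties of the rate function established in Sections 4 and 5. The other two theorems are proved in Section 6.

## 3. The large deviations principle.

Throughout this section, $C$ denotes constants independent of $N$.

3.1. *Perturbations of bounded entropy.* A sequence of probability measures $\mathbb Q_N$, possibly indexed by a subsequence, is called *admissible* if
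$$\sup_NN^{-d}\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)<\infty.$$
Fix such a sequence, and write $\mathbb E$ for the expectation under $\mathbb Q_N$.

By Girsanov's theorem for point processes [16], under $\mathbb Q_N$ the process $W_b$ has intensity $N^2q_bc_b\beta_b$ for some predictable $\beta_b\ge0$. Moreover, with $\Psi(\beta)=\beta\log\beta-\beta+1$,
$$\frac1{N^d}\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)=\mathbb E[\mathcal R_N],\qquad\mathcal R_N=N^{2-d}\int_0^T\sum_bq_bc_b\Psi(\beta_b)\,dt .\tag{3.1}$$
We decompose the jump processes as
$$dW_b=N^2c_b\,dt+Nf_b\,dt+r_b\,dt+dM_b,\tag{3.2}$$
where the $M_b$ are orthogonal martingales and
$$f_b=Nc_b[q_b(\beta_b\wedge2)-1],\qquad r_b=N^2q_bc_b(\beta_b-2)_+ .$$
The predictable quadratic variation of $M_b$ grows at rate at most $CN^2+r_b$. Since $(\beta\wedge2-1)^2\le4\Psi(\beta)$ and $(\beta-2)_+\le2\Psi(\beta)$,
$$\frac1{N^d}\int_0^T\sum_b(f_b^2+r_b)\,dt\le C(1+\mathcal R_N).\tag{3.3}$$
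In particular, the expected total number of jumps is at most $CN^{d+2}$.

By a *limit point* we mean a joint limit in law, along a subsequence, of all the tight random variables under consideration. By Skorohod's theorem we may assume that the convergence is almost sure.

LEMMA 3.1. *The sequence $(\pi^N,J^N)$ is tight under $\mathbb Q_N$. Almost surely, a limit point $(\rho,j)$ satisfies $\rho\in C([0,T],\mathcal M)$, $\rho_0=\gamma$ and $\partial_t\rho+\operatorname{div}j=0$ in $\Omega_T$.*

PROOF. Write $J^N=J^N_0+J^N_1+J^N_2+J^N_3$ according to the four terms in (3.2). Since $c_{(x,y)}-c_{(y,x)}=\eta(x)-\eta(y)$,
$$J^N_0(F)=N^{1-d}\int_0^T\sum_{\{x,y\}}F_{(x,y)}(t)\,[\eta_t(x)-\eta_t(y)]\,dt,\tag{3.4}$$
where the sum is over the edges which meet $\Omega_N$. After multiplication by a fixed cutoff, $F$ is supported in a fixed compact set. The remaining edges of $\mathbb Z^d$ would contribute at most $C\|F\|_\infty$, because $\theta$ is Lipschitz. Adding them and summing by parts gives $|J^N_0(F)|\le C\|F\|_{C^1}$.

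By (3.3),
$$|J^N_1(F)|\le C\|F\|_\infty(1+\mathcal R_N)^{1/2},\qquad|J^N_2(F)|\le CN^{-1}\|F\|_\infty(1+\mathcal R_N).$$
Dirac masses are bounded in $H^{-d-2}$, so $\mathbb E\|J^N_3\|^2_{H^{-d-2}}\le CN^{-d}$. Thus $J^N$ is bounded in probability in $H^{-d-2}$. It is supported in a fixed compact set, hence tight in $H^{-d-3}$.

For $G\in C_c^\infty(\Omega)$ and $N$ large,
$$\sum_xG\Big(\frac xN\Big)[\eta_t(x)-\eta_s(x)]=\sum_{b=(x,y)}\Big[G\Big(\frac yN\Big)-G\Big(\frac xN\Big)\Big][W_b(t)-W_b(s)].\tag{3.5}$$
By the same decomposition and Doob's inequality, $N^{-d}$ times this expression is bounded by
$$C_G|t-s|^{1/2}(1+\mathcal R_N)^{1/2}+o(1),$$
where the error vanishes in probability, uniformly in $s,t$. Hence $\pi^N$ is tight and its limit points are continuous.

Finally, $N[G(y/N)-G(x/N)]=(\nabla G)_b+O(N^{-2})$. The continuity equation therefore follows from (3.5), integrated against a test function of time. □

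3.2. *Energy estimate.* Let $\Delta_N$ be $N^2$ times the discrete Laplacian on $\Omega_N$ with zero boundary conditions, and let $S_t=e^{t\Delta_N}$. Functions on $\Omega_N$ other than configurations are extended by zero. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ the scalar product and the norms associated with the counting measure. For $b=(x,y)$, let $\partial_b$ be the restriction of $\mathbf 1_y-\mathbf 1_x$ to $\Omega_N$. Then
$$N^2\sum_b\langle v,\partial_b\rangle^2=2\langle v,-\Delta_Nv\rangle .\tag{3.6}$$

LEMMA 3.2. *For each $t>0$, $\max_b\|S_t\partial_b\|_1\to0$ as $N\to\infty$.*

PROOF. The function $S_t\mathbf 1_x$ is the law at time $t$ of a random walk started at $x$ and killed outside $\Omega_N$. We measure distances on the macroscopic scale.

The exterior cone condition and the invariance principle provide $p>0$ with the following property. For each small $r$ and all large $N$, a walk starting within distance $r$ of $\Omega^c$ is killed before time $r^2$, and before moving a distance $4r$, with probability at least $p$. Apply this successively with $r=\delta,6\delta,6^2\delta,\dots$. It follows that the probability of surviving up to time $t$, from a point within distance $\delta$ of $\Omega^c$, vanishes uniformly as $N\to\infty$ and then $\delta\to0$.

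Consider now two walks starting from neighboring sites at distance at least $\delta/2$ from $\Omega^c$. They can be coupled so that, with probability tending to $1$, they meet before time $t$ and before either is killed. The two cases cover all bonds. □

For a function $a$ on $\mathbb Z^d$, let $a^\ell(x)$ be its average over $x+\{0,\dots,\ell-1\}^d$. Set $\xi_t(x)=\eta_t(x)-\theta(x/N)$, which vanishes outside $\Omega_N$.

LEMMA 3.3. *There is a decomposition $\xi=v+w+m$ such that*
$$\mathbb E\Big[N^{2-d}\int_0^T\sum_b\langle v_t,\partial_b\rangle^2dt\Big]\le C,\qquad\mathbb E\Big[N^{-d}\int_0^T\|w_t\|_1\,dt\Big]\to0,$$
*and $N^{-d}\,\mathbb E\|m_t^\ell\|_2^2\le C\ell^{-d}$ for all $t\le T$ and $\ell\ge1$.*

PROOF. We have $d\xi=\sum_b\partial_b\,dW_b$. For $b=(x,y)$, let
$$\tilde f_b=f_b+\tfrac N2[\theta(x/N)-\theta(y/N)].$$
Then (3.2) gives
$$d\xi=\Delta_N\xi\,dt+\sum_b\partial_b\,[N\tilde f_b\,dt+r_b\,dt+dM_b].$$
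Let $v$ solve $\partial_tv=\Delta_Nv+N\sum_b\tilde f_b\partial_b$ with $v_0=\xi_0$, and let
$$w_t=\sum_b\int_0^tS_{t-s}\partial_b\;r_b(s)\,ds,\qquad m_t=\sum_b\int_0^tS_{t-s}\partial_b\;dM_b(s).$$
By Duhamel's formula, $\xi=v+w+m$.

By (3.6) and Young's inequality,
$$\frac d{dt}\|v\|_2^2\le-\frac{N^2}2\sum_b\langle v,\partial_b\rangle^2+2\sum_b\tilde f_b^{\,2}.$$
The first estimate follows from (3.3). Next,
$$\int_0^T\|w_t\|_1\,dt\le\int_0^T\sum_br_b\,ds\;\int_0^T\max_b\|S_t\partial_b\|_1\,dt .$$
The second estimate follows from (3.3), Lemma 3.2 and the bound $\|S_t\partial_b\|_1\le2$.

For the third, write $m^\ell_t(x)=\langle\varphi_x,m_t\rangle$, where $\varphi_x$ is the averaging kernel restricted to $\Omega_N$. By Itô's isometry,
$$\mathbb E\|m_t^\ell\|_2^2\le\mathbb E\int_0^t\sum_{x,b}\langle S_{t-s}\varphi_x,\partial_b\rangle^2\,(CN^2+r_b)\,ds .$$
By (3.6), the term $CN^2$ contributes at most $C\sum_x\|\varphi_x\|_2^2\le CN^d\ell^{-d}$. For the other term, Young's convolution inequality gives
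$$\sum_x\langle\varphi_x,S_{t-s}\partial_b\rangle^2\le\ell^{-d}\|S_{t-s}\partial_b\|_1^2\le4\ell^{-d},$$
and we conclude by (3.3). □

COROLLARY 3.4. *Almost surely, a limit point satisfies $\rho-\theta\in L^2(0,T;H^1_0(\Omega))$.*

PROOF. Extend $\rho$ by $\theta$ outside $\Omega$, and take $\ell\to\infty$ with $\ell/N\to0$. On the macroscopic scale, $\xi^\ell$ converges to $\rho-\theta$ in the sense of distributions on $(0,T)\times\mathbb R^d$. By Lemma 3.3, $\xi^\ell-v^\ell\to0$ in $L^1$ in probability, and the $L^2$ norm of the discrete gradient of $v^\ell$ is tight. Hence $\rho-\theta\in L^2(0,T;H^1(\mathbb R^d))$. This function vanishes outside $\Omega$. □

3.3. *Replacement lemma.* For $z\in\mathbb Z^d\setminus\{0\}$, let
$$\Gamma^N_z(t,u)=\eta_t(\lfloor Nu\rfloor)\,\eta_t(\lfloor Nu\rfloor+z).$$
These functions lie in a weak* compact metrizable subset of $L^\infty(\Omega_T)$.

LEMMA 3.5. *Almost surely, a limit point satisfies $\Gamma_z=\rho^2$ for all $z\ne0$.*

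PROOF. We first show that $\Gamma_z$ does not depend on $z$. For $\zeta\in C_c^\infty(\Omega_T)$, consider
$$X_t=N^{-d-2}\sum_x\zeta(t,x/N)\,\eta_t(x)\eta_t(x+z).$$
We have $X_0=X_T=0$, and each jump changes $X$ by at most $CN^{-d-2}$. Expand $X_T-X_0$ using (3.2). By (3.3), the contributions of $\partial_t\zeta$, $f_b$, $r_b$ and $M_b$ vanish in $L^1(\mathbb Q_N)$. The remaining intensities $N^2c_b$ exchange the occupation variables across each edge at rate $N^2$. In the limit we obtain, a.e. in $\Omega_T$,
$$\sum_{|e|=1,\;z+e\ne0}(\Gamma_{z+e}-\Gamma_z)=0,\qquad z\ne0 .$$
Thus $z\mapsto\Gamma_z(t,u)$ is a bounded harmonic function on the graph $\mathbb Z^d\setminus\{0\}$. It is also even, because translations by $z/N$ do not affect weak limits.

Such a function is constant. For $d=1$ this follows by induction on $|z|$. For $d\ge2$, set $\Gamma_0=0$, so that the Laplacian of $\Gamma$ on $\mathbb Z^d$ has finite support. By Liouville's theorem, $\Gamma$ is a constant plus the potential of a finitely supported signed measure. If $d=2$, boundedness forces this measure to have zero mass. In all cases $\Gamma$ has a limit at infinity, and the maximum principle on the connected graph $\mathbb Z^d\setminus\{0\}$ shows that it is constant there. Call this constant $\Gamma(t,u)$.

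It follows that, for fixed $\ell$, $(\eta^\ell)^2$ converges weakly to $(1-\ell^{-d})\Gamma+\ell^{-d}\rho$. On the other hand, $\eta^{\lfloor\varepsilon N\rfloor}$ converges pointwise to the average $\rho^\varepsilon$ of $\rho$ over $u+[0,\varepsilon]^d$.

By Lemma 3.3 and the Lipschitz continuity of $\theta$, the expected distance in $L^1(\Omega_T)$ between $\eta^\ell$ and $\eta^{\lfloor\varepsilon N\rfloor}$ is at most $C(\ell^{-d/2}+\varepsilon)+o(1)$. Fatou's lemma and weak lower semicontinuity give
$$\mathbb E\big\|(1-\ell^{-d})\Gamma+\ell^{-d}\rho-(\rho^\varepsilon)^2\big\|_{L^1(\Omega_T)}\le C(\ell^{-d/2}+\varepsilon).$$
Letting $\ell\to\infty$ and $\varepsilon\to0$, we find $\Gamma=\rho^2$. □

Since $\partial\Omega$ is negligible and each edge carries two bonds, the lemma implies that, for continuous fields $F$ and $G$,
$$\frac1{N^d}\int_0^T\sum_bc_bF_bG_b\,dt\longrightarrow2\iint_{\Omega_T}\chi(\rho)\,F\cdot G .\tag{3.7}$$

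3.4. *Upper bound.*

PROPOSITION 3.6. *Let $\mathbb Q_N$ be admissible and let $(\rho,j,\mathcal R)$ be a limit point of $(\pi^N,J^N,\mathcal R_N)$. Then $I_T(\rho,j|\gamma)\le\mathcal R$ almost surely.*

PROOF. Fix $F\in C_c^\infty(\mathbb R^{d+1};\mathbb R^d)$ and write
$$J^N(F)=J_0^N(F)+N^{1-d}\int_0^T\sum_bF_bc_b(q_b-1)\,dt+Y^N(F)+J^N_3(F),$$
where
$$Y^N(F)=N^{1-d}\int_0^T\sum_bF_bq_bc_b(\beta_b-1)\,dt.$$

Extend $\rho$ by $\theta$. By Corollary 3.4, the sum (3.4) taken over all edges of $\mathbb Z^d$ converges to $-\int_0^T\int_{\mathbb R^d}\nabla\rho\cdot F$. The edges which do not meet $\Omega_N$ contribute $-\int_0^T\int_{\Omega^c}\nabla\theta\cdot F$ in the limit. Hence
$$J_0^N(F)\to-\iint_{\Omega_T}\nabla\rho\cdot F.$$
The second term converges to $\iint_{\Omega_T}\chi(\rho)E\cdot F$ by (3.7), and $J^N_3(F)\to0$. Therefore $Y^N(F)$ converges to
$$Y(F)=j(F)+\iint_{\Omega_T}[\nabla\rho-\chi(\rho)E]\cdot F .$$

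Insert in (3.1) the inequality $\Psi(\beta)\ge s(\beta-1)-(e^s-1-s)$, with $s=F_b/N$. By (3.7),
$$\mathcal R\ge Y(F)-\iint_{\Omega_T}\chi(\rho)|F|^2 .$$
Almost surely this holds for a countable dense family of fields, hence for all $F$. By Riesz's theorem, $Y=\sqrt{\chi(\rho)}\,g\,\mathbf 1_{\Omega_T}$ for some $g$ with $\frac14\iint|g|^2\le\mathcal R$. Together with Lemma 3.1 and Corollary 3.4, this shows that $(\rho,j)$ is a path with rate at most $\mathcal R$. □

Let $\mathcal C$ be closed, and suppose that $-N^{-d}\log\mathbb P_N[(\pi^N,J^N)\in\mathcal C]$ converges to $a<\infty$ along a subsequence. Let $\mathbb Q_N$ be $\mathbb P_N$ conditioned on this event. Then $N^{-d}\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)\to a$, so the sequence is admissible.

Its limit points belong to $\mathcal C$ almost surely. By Proposition 3.6, (3.1) and Fatou's lemma,
$$\inf_{\mathcal C}I_T(\cdot|\gamma)\le\mathbb E[\mathcal R]\le a.$$
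This proves the upper bound.

3.5. *Lower bound.*

DEFINITION 3.7. A path is *regular* if $j=-\nabla\rho+\chi(\rho)(E+G)$ for some continuous field $G$ on $[0,T]\times\mathbb R^d$.

The rate of such a path is $\frac14\iint\chi(\rho)|G|^2$. By Corollary 4.4 below, the path is determined by $G$.

LEMMA 3.8. *Let $(\rho,j)$ be a regular path, and let $\mathbb Q_N$ be the law of the process with field $E+G$ started from $\eta^N$. Then $(\pi^N,J^N)\to(\rho,j)$ in $\mathbb Q_N$-probability, and*
$$N^{-d}\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)\to I_T(\rho,j|\gamma).$$

PROOF. Apply Lemma 3.1 and Proposition 3.6 with $E+G$ in place of $E$ and with no perturbation, so that $\mathcal R=0$. Every limit point has zero rate for the field $E+G$. By uniqueness, it equals $(\rho,j)$.

Relative to $\mathbb P_N$ we have $\beta_b=e^{G_b/(2N)}$, so that $N^2\Psi(\beta_b)=G_b^2/8+O(N^{-1})$. Hence $\mathcal R_N$ is bounded, and by (3.7) it converges in probability to $\frac14\iint\chi(\rho)|G|^2$. □

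For any event $A$, the entropy inequality gives
$$-\mathbb Q_N(A)\log\mathbb P_N(A)\le\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)+\log2.$$
Lemma 3.8 therefore yields the lower bound with the infimum restricted to the regular paths in $\mathcal O$. Theorem 5.1 removes this restriction. The level sets are compact by Theorem 4.5, and the proof of Theorem 2.1 is complete.

## 4. The rate function.

The arguments of this section and the next one do not depend on the form of the transport coefficients, so we present them in general. Let $D:[0,1]\to(0,\infty)$ and $\sigma:[0,1]\to[0,\infty)$ be Lipschitz, with $\sigma(0)=\sigma(1)=0$. The mobility $\sigma$ need not be concave and may have other zeros. For a path, set
$$I_T(\rho,j|\gamma)=\inf\Big\{\tfrac14\|g\|^2:\ j=-D(\rho)\nabla\rho+\sigma(\rho)E+\sqrt{\sigma(\rho)}\,g\Big\},\tag{4.1}$$
where $\|\cdot\|$ is the norm of $L^2(\Omega_T)$. When finite, the infimum is attained. For $D=1$ and $\sigma=\chi$ this is (2.1). A path is now called regular if $j=-D(\rho)\nabla\rho+\sigma(\rho)(E+G)$ with $G$ continuous.

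We call $f=j+D(\rho)\nabla\rho$ the *drift* of a path, so that
$$\partial_t\rho=\operatorname{div}\big(D(\rho)\nabla\rho-f\big).\tag{4.2}$$
Since $\rho-\theta\in L^2(0,T;H^1_0)$ and $\partial_t\rho\in L^2(0,T;H^{-1})$, we have $\rho\in C([0,T],L^2(\Omega))$, and the usual chain rule is available.

4.1. *Compactness and stability.*

LEMMA 4.1. *Every path satisfies $\|\nabla\rho\|^2\le C(1+\|f\|^2)$. A sequence of paths with drifts bounded in $L^2$ has a subsequence which converges in $\mathcal X$ to a path. Along it, $\rho_n$ converges a.e., while $\nabla\rho_n$, $f_n$ and $j_n$ converge weakly in $L^2$ to the corresponding quantities of the limit.*

PROOF. The estimate follows by testing (4.2) with $\rho-\theta$. It bounds $\rho_n$ in $L^2(0,T;H^1)$ and $\partial_t\rho_n$ in $L^2(0,T;H^{-1})$. By the Aubin–Lions lemma [24] and Ascoli's theorem, a subsequence converges a.e. and in $C([0,T],\mathcal M)$. The weak convergences follow along a further subsequence. Finally, weak convergence in $L^2(\Omega_T)$ implies convergence in $H^{-d-3}$. □

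The next estimate involves the drifts only at points where the two densities are close.

LEMMA 4.2. *Consider two paths with densities $\rho,\rho'$ and drifts $f,f'$, and let $w=\rho-\rho'$. For every $\delta>0$,*
$$\sup_{t\le T}\|w_t\|_{L^1(\Omega)}\le C\delta\,(1+\|f'\|^2)+\frac C\delta\iint_{\{|w|<\delta\}}|f-f'|^2 .$$

PROOF. Let $B_\delta(a)=a^2/(2\delta)$ for $|a|\le\delta$, and $B_\delta(a)=|a|-\delta/2$ otherwise. Since $w\in L^2(0,T;H^1_0)$, we may test the difference of the two equations with $B_\delta'(w)$. We obtain
$$\frac d{dt}\int_\Omega B_\delta(w)=-\frac1\delta\int_{\{|w|<\delta\}}\nabla w\cdot\Big(D(\rho)\nabla w+[D(\rho)-D(\rho')]\nabla\rho'-(f-f')\Big).$$
The function $D$ is Lipschitz and bounded below. By Young's inequality, the right-hand side is at most
$$\frac C\delta\int_{\{|w|<\delta\}}\big(\delta^2|\nabla\rho'|^2+|f-f'|^2\big).$$
Integrate in time, and use $w_0=0$, $|a|\le B_\delta(a)+\delta/2$ and Lemma 4.1. □

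4.2. *Existence and uniqueness.*

LEMMA 4.3. *Let $\Phi:\Omega_T\times[0,1]\to\mathbb R^d$ be bounded, measurable, continuous in its last variable, and zero when this variable is $0$ or $1$. There is a path with drift $f=\Phi(\cdot,\rho)$.*

PROOF. Extend $\Phi$ by zero, and $D$ by constants, outside $[0,1]$. For $z\in L^2(\Omega_T)$, solve the linear problem
$$\partial_t\rho=\operatorname{div}\big(D(z)\nabla\rho-\Phi(\cdot,z)\big),\qquad\rho_0=\gamma,\qquad\rho-\theta\in L^2(0,T;H^1_0).$$
By the energy estimate and the Aubin–Lions lemma, the map $z\mapsto\rho$ has relatively compact range in $L^2(\Omega_T)$. It is continuous, by uniqueness for the linear problem. Schauder's theorem provides a fixed point.

Since $0\le\theta\le1$, the functions $(\rho-1)_+$ and $\rho_-$ belong to $L^2(0,T;H^1_0)$. The drift vanishes wherever either of them is positive. Using them as test functions shows that $0\le\rho\le1$. □

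COROLLARY 4.4. *For every bounded measurable field $G$, there is exactly one path with drift $\sigma(\rho)(E+G)$. If the fields $G_n$ are uniformly bounded and converge to $G$ in $L^2(\Omega_T)$, then the corresponding paths converge in $\mathcal X$, and so do their rates.*

PROOF. Existence follows from Lemma 4.3. Consider paths associated with $G$ and $G_n$. On $\{|\rho-\rho_n|<\delta\}$ their drifts differ by at most $C\delta+C|G-G_n|$. By Lemma 4.2,
$$\sup_t\|\rho_t-\rho_{n,t}\|_{L^1}\le C\delta+C\delta^{-1}\|G-G_n\|^2\qquad\text{for all }\delta>0 .$$
This gives uniqueness and the convergence of the densities. The currents converge by Lemma 4.1. The rates are $\frac14\iint\sigma(\rho_n)|G_n|^2$, and they converge by dominated convergence. □

THEOREM 4.5. *The functional $I_T(\cdot|\gamma)$ has compact level sets.*

PROOF. Consider paths with controls $g_n$, as in (4.1), such that $\frac14\|g_n\|^2\le a$. By Lemma 4.1, a subsequence converges to a path $(\rho,j)$, with $\rho_n\to\rho$ a.e. We may assume that $g_n\to g$ weakly. The drifts then converge weakly to $\sigma(\rho)E+\sqrt{\sigma(\rho)}\,g$. Hence $I_T(\rho,j|\gamma)\le\frac14\|g\|^2\le a$. □

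## 5. $I_T(\cdot|\gamma)$-density.

THEOREM 5.1. *Every path of finite rate is the limit in $\mathcal X$ of a sequence of regular paths whose rates converge to its rate.*

PROOF. Fix a path $(\rho,j)$ with drift $f$ and optimal control $g$. The rate is lower semicontinuous by Theorem 4.5, so we only need an upper bound on the approximating rates. By Corollary 4.4, it is enough to approximate by paths associated with bounded measurable fields.

Let
$$s=\sqrt\sigma,\qquad s_n=\frac{\sigma}{\max\{s,1/n\}},\qquad g_n=g\,\mathbf 1\{|g|\le n\}.$$
Then $0\le s-s_n\le1/n$ and $|s(a)-s(a')|^2\le C|a-a'|$. By Lemma 4.3, there is a path $(\rho_n,j_n)$ with drift
$$f_n=\sigma(\rho_n)E+s_n(\rho_n)\,g_n .$$
This drift equals $\sigma(\rho_n)(E+G_n)$ for the bounded field $G_n=g_n/\max\{s(\rho_n),1/n\}$. Moreover,
$$I_T(\rho_n,j_n|\gamma)=\frac14\iint\sigma(\rho_n)|G_n|^2\le\frac14\|g\|^2=I_T(\rho,j|\gamma).$$

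It remains to prove convergence. The drifts $f_n$ are bounded in $L^2$. By Lemma 4.1, along a subsequence the paths converge, and $w_n=\rho_n-\rho$ converges a.e. to some $w$. Since $|w_n|\le1$,
$$|f_n-f|^2\le C|w_n|(1+|g|^2)+Cn^{-2}|g|^2+C|g-g_n|^2 .\tag{5.1}$$
Insert this bound in Lemma 4.2 and let $n\to\infty$ with $\delta$ fixed. The last two terms disappear, and Fatou's lemma gives
$$\frac1T\iint_{\Omega_T}|w|\le C\delta+C\iint_{\{|w|\le\delta\}}\frac{|w|}\delta\,(1+|g|^2).$$
The last integrand is dominated by $1+|g|^2$, and it tends to zero pointwise as $\delta\to0$. Hence $w=0$.

By (5.1), $f_n\to f$ in $L^2$. The limit of $(\rho_n,j_n)$ is therefore $(\rho,j)$. □

## 6. Absorption by a target.

6.1. *Comparison with a bounded domain.* We use the stirring construction. Each edge of $\mathbb Z^d$ carries a Poisson clock of rate $N^2$. When the clock rings, the contents of the two endpoints are exchanged, and a particle which enters $K_N$ is removed.

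Let $U_N$ be the number of particles removed up to time $T$ when all sites outside $K_N$ are initially occupied. Given the clocks, $A_N$ is binomial with parameters $U_N$ and $\alpha$. Hence
$$\mathbb E^\alpha_N[z^{A_N}]=\mathbb E\big[(1+\omega)^{U_N}\big],\qquad\omega=\alpha(z-1).\tag{6.1}$$

The same clocks define the process with data (2.2). When an edge leaving $NB_R$ rings, the content of its inner endpoint is replaced by a new particle. Let $U^R_N$ be the number of particles absorbed in this system, and let $Z^R_N$ be the number of new particles among them. Equivalently, $Z^R_N$ is the number absorbed when the bounded system starts empty. We have
$$U^R_N-Z^R_N\le U_N\le U^R_N .\tag{6.2}$$
Indeed, the left-hand side counts initial particles absorbed before leaving $NB_R$, and these are also absorbed in the infinite system. The second inequality holds because, on $\Omega_N$, the bounded system dominates the infinite one at all times.

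For either initial condition and large $N$, the number absorbed in the bounded system equals
$$\sum_{b=(x,y)}\Big[\phi\Big(\frac yN\Big)-\phi\Big(\frac xN\Big)\Big]W_b(T)-\sum_{x\in\Omega_N}\phi\Big(\frac xN\Big)[\eta_T(x)-\eta_0(x)].\tag{6.3}$$
After a summation by parts, the expectation of the first sum is at most
$$CN^dT\max\{\mathbb E\,\eta_t(x):\ t\le T,\ |x|\le NR_0\}.$$
If the system starts empty, $\mathbb E\,\eta_t(x)$ is at most the probability that a random walk from $x$ leaves $NB_R$ before time $T$. Consequently, with $C$ independent of $R$ and $T$,
$$\mathbb E\,U^R_N\le CN^d(1+T),\qquad\limsup_{N\to\infty}N^{-d}\,\mathbb E\,Z^R_N\le\varepsilon(R,T):=CTe^{-R^2/(CT)} .\tag{6.4}$$
The same bound shows that $\mathbb E\,Z_N^R\to0$ as $R\to\infty$ for fixed $N$.

6.2. *Generating functions.* Let $\mathcal S$ be the class of functions of the form
$$L(\omega)=\int_{[0,1]}\frac{\log(1+p\omega)}p\,\mu(dp),\qquad\omega>-1,$$
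where $\mu$ is a finite positive measure and the integrand equals $\omega$ at $p=0$. These functions are real analytic, and $L(\omega)\le\omega L'(0)$.

LEMMA 6.1. *If a sequence in $\mathcal S$ has a finite limit at each point of $(-1,0)$, then it converges on $(-1,\infty)$ to an element of $\mathcal S$.*

PROOF. The masses are bounded, since $\mu([0,1])\le-2L(-1/2)$. Every subsequence thus has a further subsequence along which the measures converge weakly. The corresponding limit functions are analytic and agree on $(-1,0)$, so they coincide. □

A polynomial is *stable* if it does not vanish when all its variables have positive imaginary part. We use two results of Borcea, Brändén and Liggett [8] on a random configuration on a finite set whose generating polynomial is stable. First, stability is preserved if the contents of two given sites are exchanged with a given probability. Second, the number of particles in any subset has the law of a sum of independent Bernoulli variables. They were applied to currents in [18].

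LEMMA 6.2. *For $X=U^R_N$, $Z^R_N$ or $U_N$, the function $\omega\mapsto\log\mathbb E(1+\omega)^X$ belongs to $\mathcal S$. In particular, $\mathbb E(1+\omega)^X\le e^{\omega\mathbb EX}$.*

PROOF. The assertion holds for a finite sum of independent Bernoulli variables with parameters $p_i$, with $\mu=\sum_ip_i\delta_{p_i}$. It passes to limits in law with bounded means. Indeed, the measures $\mu$ then have bounded mass, and the exponential bound gives uniform integrability.

Approximate the bounded system by a discrete chain with time step $\tau$, which visits the edges in turn and performs each exchange with probability $N^2\tau$. Represent each visit to a boundary edge by a possible exchange with a fresh auxiliary site. This site is empty for the target and occupied for the outer boundary.

The initial generating polynomial is a monomial, hence stable. The number absorbed is the number of particles which end on the auxiliary sites of the target, so it is a sum of independent Bernoulli variables. Letting $\tau\to0$ proves the lemma for $U^R_N$ and $Z^R_N$. Letting $R\to\infty$ in (6.2) proves it for $U_N$. □

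PROOF OF THEOREM 2.2. By (6.3),
$$\big|N^{-d}U^R_N-\mathcal A(\pi^N,J^N)\big|\le o(1)+CN^{-d-3}\sum_bW_b(T),$$
where $\mathcal A$ is extended in the obvious way to a continuous functional on $\mathcal X$. The total number of jumps is dominated by a Poisson variable of mean $CN^{d+2}$, so the right-hand side is superexponentially small.

Theorem 2.1 and the contraction principle thus give a large deviations principle for $N^{-d}U_N^R$. The moment condition in Varadhan's lemma follows from Lemma 6.2 and (6.4). Therefore
$$\lim_{N\to\infty}N^{-d}\log\mathbb E(1+\omega)^{U^R_N}=\Lambda^R_T(\omega),\qquad\omega>-1,$$
and $\Lambda^R_T\in\mathcal S$ by Lemma 6.1.

Fix $\alpha\in(0,1)$, and set
$$\lambda=-\log(1-\alpha),\qquad s_N=-N^{-d}\log\mathbb E\,e^{-\lambda U_N},\qquad\Sigma^R_T=-\Lambda^R_T(-\alpha).$$
By (6.2), Hölder's inequality and Lemma 6.2, for every $k>1$,
$$\mathbb E\,e^{-\lambda U^R_N}\le\mathbb E\,e^{-\lambda U_N}\le\big(\mathbb E\,e^{-\lambda U^R_N}\big)^{1-1/k}\exp\{e^{k\lambda}\,\mathbb EZ^R_N\}.$$
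In view of (6.4),
$$\Big(1-\frac1k\Big)\Sigma^R_T-e^{k\lambda}\varepsilon(R,T)\le\liminf_Ns_N\le\limsup_Ns_N\le\Sigma^R_T .\tag{6.5}$$
Let $R\to\infty$ and then $k\to\infty$. We find that $s_N$ and $\Sigma^R_T$ converge to the same finite limit.

Thus $N^{-d}\log\mathbb E(1+\omega)^{U_N}$ and $\Lambda_T^R(\omega)$ have a common limit for $\omega\in(-1,0)$. Lemma 6.1 extends this to all $\omega>-1$ and shows that $\Lambda_T\in\mathcal S$. The theorem follows from (6.1). □

6.3. *Long time behavior.* We keep $\alpha\in(0,1)$ and $\lambda$ as above, and set
$$a=\arcsin\sqrt\alpha,\qquad\Sigma_T=-\Lambda_T(-\alpha).$$
The next proof uses the reduction to one dimension through the harmonic potential, as in the computations of [1, 20].

LEMMA 6.3. *For all $T$ and $R\ge2R_0$, $\ \Sigma^R_T\ge Ta^2\operatorname{Cap}(K,R)$.*

PROOF. For $s\in[0,1]$, let $p=\tan(as)$ and $\tilde p=\tan(a(1-s))$. Define
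$$h(s)=\log\frac{\cos a\,\cos(a(1-s))}{\cos(as)},\qquad\varrho(s)=\frac p{p+\tilde p}.$$
Then $h(0)=-\lambda$, $h(1)=0$, $\varrho(0)=0$ and $\varrho(1)=1$. Differentiating,
$$h'=a(p+\tilde p),\qquad h''=a^2(p^2-\tilde p^2),\qquad\varrho'=a\,\frac{1+p\tilde p}{p+\tilde p}.$$
Hence $h\le0$, and
$$h''+(1-2\varrho)(h')^2=0,\qquad\varrho'h'-\chi(\varrho)(h')^2=a^2 .\tag{6.6}$$

Let $\varphi$ be the harmonic function in $\Omega=B_R\setminus K$ with $\varphi-\theta\in H^1_0(\Omega)$. It takes values in $[0,1]$, and $\int_\Omega|\nabla\varphi|^2=\operatorname{Cap}(K,R)$. Set $V=h(\varphi)$ and $\rho^*=\varrho(\varphi)$.

Consider a path $(\rho,j)$ of finite rate. Since $V+\lambda\phi\in H^1_0(\Omega)$, the continuity equation gives
$$\iint j\cdot\nabla V=\int(\rho_T-1)V-\lambda\mathcal A(\rho,j)\ge-\lambda\mathcal A(\rho,j).$$
By Young's inequality,
$$I^R_T(\rho,j)\ge\iint\big[(j+\nabla\rho)\cdot\nabla V-\chi(\rho)|\nabla V|^2\big].$$
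Combining the two bounds,
$$I^R_T(\rho,j)+\lambda\mathcal A(\rho,j)\ge\int_0^Tdt\int_\Omega\big[\nabla\rho\cdot\nabla V-\chi(\rho)|\nabla V|^2\big].\tag{6.7}$$

For a.e. $t$, the function $(\rho-\rho^*)h'(\varphi)$ belongs to $H^1_0(\Omega)$. Since $\varphi$ is harmonic,
$$\int\nabla(\rho-\rho^*)\cdot\nabla V=-\int(\rho-\rho^*)\,h''(\varphi)|\nabla\varphi|^2 .$$
Moreover, $\chi(\rho)\le\chi(\rho^*)+(1-2\rho^*)(\rho-\rho^*)$. Insert these two relations in (6.7). The terms linear in $\rho-\rho^*$ cancel by the first identity in (6.6). By the second, what remains is $Ta^2\int|\nabla\varphi|^2$. The infimum over paths of the left-hand side of (6.7) is $\Sigma_T^R$, and the lemma follows. □

LEMMA 6.4. *For all $T$ and $L\ge2R_0$, $\ \Sigma_T\le Ta^2\operatorname{Cap}(K,L)+\lambda|B_L|$.*

PROOF. Consider the symmetric process in $B_L\setminus K$ with an outer reservoir of density $\alpha$, killed at the first absorption. Its semigroup $P_t$ is self-adjoint in $L^2(\nu)$, where $\nu$ is the Bernoulli product measure of density $\alpha$. Denote its Dirichlet form by $\mathcal E$. The argument which gave (6.1), together with (6.2), shows that
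$$\langle1,P_T1\rangle_\nu=\mathbb E\,e^{-\lambda U^L_N}\le\mathbb E\,e^{-\lambda U_N}.$$

Let $\varphi$ be a competitor in the definition of $\operatorname{Cap}(K,L)$. Let $\psi\ge0$ be such that $\psi^2\nu$ is the product measure with densities $\sin^2(a\varphi(x/N))$. These densities do not exceed $\alpha$, so $\psi^2\le e^{\lambda|\Omega_N|}$. By positivity of $P_T$, the spectral theorem and Jensen's inequality,
$$\langle1,P_T1\rangle_\nu\ge e^{-\lambda|\Omega_N|}\langle\psi,P_T\psi\rangle_\nu\ge e^{-\lambda|\Omega_N|-T\mathcal E(\psi)} .$$

An edge whose endpoints have densities $r$ and $r'$ contributes
$$N^2\big(\sqrt{r(1-r')}-\sqrt{r'(1-r)}\big)^2$$
to $\mathcal E(\psi)$. This includes the edges leading to the target, for which $r'=0$, and those leading to the reservoir, for which $r'=\alpha$. Hence
$$\mathcal E(\psi)=N^2\sum_{\{x,y\}}\sin^2\big(a\varphi(x/N)-a\varphi(y/N)\big)\le N^d\Big(a^2\int|\nabla\varphi|^2+o(1)\Big).$$
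Let $N\to\infty$ and minimize over $\varphi$. □

PROOF OF THEOREM 2.3. By (6.5) and Lemmas 6.3 and 6.4, for all $k>1$ and $R,L\ge2R_0$,
$$\Big(1-\frac1k\Big)Ta^2\operatorname{Cap}(K,R)-e^{k\lambda}\varepsilon(R,T)\le\Sigma_T\le Ta^2\operatorname{Cap}(K,L)+\lambda|B_L| .$$

Suppose that $d\ge3$. Letting $R\to\infty$ and then $k\to\infty$ gives $\Sigma_T\ge Ta^2\operatorname{Cap}(K)$. In the upper bound, divide by $T$, and let $T\to\infty$ and then $L\to\infty$. We conclude that $\Sigma_T/T\to a^2\operatorname{Cap}(K)$.

Suppose that $d=2$. Comparison with discs shows that $\operatorname{Cap}(K,R)\sim2\pi/\log R$ as $R\to\infty$. Choose
$$R=\sqrt T\log T,\qquad L=\sqrt T/\log T.$$
Then $\varepsilon(R,T)\to0$ and $|B_L|=o(T/\log T)$, while both capacities are asymptotic to $4\pi/\log T$. Since $k$ is arbitrary, $\Sigma_T\log T/T\to4\pi a^2$.

As $a^2=-\mathcal F(-\alpha)$, the theorem holds for $\omega\in(-1,0)$. The rescaled functions $\Lambda_T$ belong to $\mathcal S$ and $\mathcal F$ is analytic. Lemma 6.1 therefore extends the result to all $\omega>-1$. □
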